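\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcounter{para}[section]
\renewcommand\thepara{\thesection.\arabic{para}}
\newcommand\pp{\par\medskip\noindent\refstepcounter{para}\textbf{\thepara.}\ }

\newtheorem*{Lemma}{Lemma}
\newtheorem*{Proposition}{Proposition}
\newtheorem*{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}

\newcommand\NN{\mathbb N}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\kk{\Bbbk}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\OO{\mathcal O}
\newcommand\J{\mathcal J}
\newcommand\m{\mathfrak m}
\newcommand\n{\mathfrak n}
\newcommand\g{\mathfrak g}
\newcommand\one{\mathbf 1}
\newcommand\tE{\tilde E}
\newcommand\tF{\tilde F}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\gr{gr}
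\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\wt{wt}
\DeclareMathOperator\rk{rk}

\title{Toric degeneration of quantum Schubert varieties\\ by leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Rigal and Zadunaisky: over any field, and
at any parameter that is not a root of unity, a quantum Schubert variety
degenerates to a quantum toric variety, has property $\chi$ and finite local
dimension, and is an AS-Cohen-Macaulay maximal order. Feigin's homomorphism
places the algebra inside a quantum polynomial ring, and the toric variety is
the span of its leading monomials. The proof uses no presentation of the
algebra, no coproduct formula for the global basis and no spectral sequence.
The polyhedrality of the string cone is proved along the way.
\end{abstract}

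\section{Introduction}

A subalgebra of a polynomial ring carries a natural candidate for a toric
degeneration, namely the span of its leading monomials. If the exponents of
these monomials form a finitely generated semigroup, this span is indeed a flat
degeneration. If the semigroup is also normal, the subalgebra is normal and
Cohen-Macaulay \cite{CHV}. Leading monomials behave just as well when the
variables commute only up to scalars, so the method is available in
noncommutative geometry as soon as one has an embedding into a quantum
polynomial ring. We apply it to quantum Schubert varieties.

Caldero \cite{C} constructed toric degenerations of all classical Schubert
varieties. On the quantum side, regularity properties were first obtained for
Schubert varieties in grassmannians \cite{LR} and for minuscule flag varieties
\cite{Ko}. Rigal and Zadunaisky \cite{RZ} then proved that every quantum
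Schubert variety $\OO_q[G/P_I]_w$, with $q$ not a root of unity, degenerates to
a twisted semigroup algebra over the semigroup of string parameters. They
deduced that it has property $\chi$ and finite local dimension, and that it is
AS-Cohen-Macaulay and a maximal order. This is Theorem \ref{main} below.

Their proof, the only one known to us, finds the leading structure constants of
the dual global basis. It does so by expanding the global basis in Littelmann's
monomial basis, applying the coproduct, and straightening the resulting
monomials. It then builds a filtration from a presentation of the algebra
modelled on a presentation of the semigroup, and transfers regularity through a
spectral sequence. It also relies on the polyhedrality of string cones
\cite{Lit,BZ2}, on the theory of twisted semigroup algebras \cite{RZ2}, and on
a lifting theorem for maximal orders.

We use none of these steps. Once the algebra lies in a quantum polynomial ring,
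leading terms are automatically multiplicative, so we never multiply two basis
elements. We only need the leading term of a single one, which is immediate
from a basic property of the global basis. The filtration is the restriction of
a degree filtration on the polynomial ring. Our substantial inputs are
Kashiwara's theorems on global bases and crystals, listed in \ref{global}, and
Hochster's theorem on normal semigroup rings. The former already underlie the
definition of the semigroup, and \cite{RZ} depends on both.

The individual ideas have a history, and our contribution is to combine them
into a direct proof. The embedding is a graded form of Feigin's homomorphism,
studied by Joseph \cite{Jo} and Berenstein \cite{Be}. That string parameters
are leading exponents is a theorem of Kaveh \cite{Kav} in the classical case,
where he used it to recover Caldero's result; it has its roots in the string
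bases of \cite{BZ1}, and \cite{FFL} develops a related approach. Berenstein and
Grigoriev \cite{BG} use leading terms of Feigin's homomorphism as valuations on
quantum Schubert cells. Deducing polyhedrality from piecewise linearity and
convexity is an idea of Fujita \cite{F}.

\medskip
The paper is organized as follows. In section \ref{s:transfer} we compare a
filtered algebra with its associated graded algebra by counting ranks of linear
maps. In section \ref{s:toric} we prove all the assertions of the theorem for
any connected graded subalgebra of a quantum polynomial ring whose leading
exponents form a normal affine semigroup. In section \ref{s:schubert} we show
that quantum Schubert varieties are subalgebras of this kind.

\section{Degeneration and homological regularity}
\label{s:transfer}

Throughout the paper $\kk$ is an arbitrary field. In this section $A$ is a left
and right noetherian $\NN^r$-graded algebra with $A_0=\kk$, and modules are
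$\ZZ^r$-graded left modules.

\subsection*{Regularity properties and filtrations}

\pp\label{defs}
Let $A_{\geq p}$ be the sum of the components of $A$ whose degree has
coordinate sum at least $p$, and put $\m=A_{\geq1}$. Since $A$ is finitely
generated, its components are finite dimensional and the ideals $A_{\geq p}$
are cofinal with the powers of $\m$. Local cohomology is therefore given by
\[
  H^i_\m(M)=\varinjlim_p \Ext^i_A(A/A_{\geq p},M).
\]
The algebra has \emph{property $\chi$} \cite{AZ} if $\Ext^i_A(\kk,M)$ is finite
dimensional for all $i$ and all finitely generated $M$. Its \emph{local
dimension} is at most $d$ if $H^i_\m(M)=0$ for all $i>d$ and all finitely
generated $M$. It is \emph{AS-Cohen-Macaulay} if for some $d$ we have
$H^i_\m(A)=0$ for all $i\neq d$, and the same holds for the opposite algebra
with the same $d$.

\pp\label{filtered}
Order $\Gamma=\ZZ^m$ lexicographically, and fix a surjective homomorphism
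$\deg\colon\Gamma\to\ZZ^r$. A \emph{filtered space} is a $\ZZ^r$-graded vector
space $V$ with finite dimensional components, together with a value
$\nu(u)\in\deg^{-1}(\xi)$ for each nonzero $u\in V_\xi$, such that
\[
  V_{\leq\gamma}=\{u\in V_{\deg\gamma}\mid u=0\text{ or }\nu(u)\leq\gamma\}
\]
is a subspace for each $\gamma\in\Gamma$. This puts a finite filtration on each
component of $V$. Hence the $\Gamma$-graded space
$\gr V=\bigoplus_\gamma V_{\leq\gamma}/V_{<\gamma}$ has the same dimension as
$V$ in every degree $\xi\in\ZZ^r$. Graded subspaces are filtered by restricting
$\nu$, and graded quotients by taking the least value of a homogeneous
preimage. A map $f$ is \emph{filtered} if it preserves degrees and does not
increase $\nu$. In that case $\gr\ker f\subset\ker\gr f$, so
\begin{equation}\label{rank}
  \rk(\gr f)\leq\rk f\qquad\text{in every degree }\xi\in\ZZ^r,
\end{equation}
with equality in all degrees exactly when $\gr\ker f=\ker\gr f$.

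Assume from now on that $A$ is a filtered space with $\nu(1)=0$ and
$\nu(ab)\leq\nu(a)+\nu(b)$ whenever $a,b$ are homogeneous and $ab\neq0$.
Filtered modules are defined by the same inequality. Assume also that $R=\gr A$
is noetherian, and write $\n=R_{\geq1}$.

A \emph{filtered free module} has a finite homogeneous basis $e_k$, and
$\nu(\sum a_ke_k)=\max_k(\nu(a_k)+\gamma_k)$ for some $\gamma_k\in\Gamma$
lifting the degrees of the $e_k$. Every finitely generated module $M$ is a
quotient of one of these, so it has a filtration for which $\gr M$ is finitely
generated over $R$.

\subsection*{Transfer of regularity}

\pp\label{ext}
The lifting of resolutions in the next proof is standard
\cite[Section 7.6]{MR}. Here it reduces to linear algebra.

\begin{Lemma}
Let $M,N$ be filtered modules with $\gr N$ finitely generated. For all $i$ and
all $\xi\in\ZZ^r$,
\[
  \dim\Ext^i_A(N,M)_\xi\leq\dim\Ext^i_R(\gr N,\gr M)_\xi .
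\]
\end{Lemma}
\begin{proof}
Lift $\Gamma$-homogeneous generators of $\gr N$ to obtain a filtered map
$f\colon P_0\to N$, with $P_0$ filtered free and $\gr f$ surjective. By
\eqref{rank}, $f$ is surjective and $\gr\ker f=\ker\gr f$. The latter module is
finitely generated, so we can repeat the construction with $\ker f$. We obtain
a resolution $P_\bullet$ of $N$ by filtered free modules and filtered maps,
such that $\gr P_\bullet$ is a free resolution of $\gr N$.

Filter $\Hom_A(P_j,M)$, a finite sum of shifts of $M$, by
$\nu(h)=\max_k(\nu(h(e_k))-\gamma_k)$. Then $\Hom_A(P_\bullet,M)$ is a complex
of filtered maps, and its associated graded complex is
$\Hom_R(\gr P_\bullet,\gr M)$. In degree $\xi$ the terms of the two complexes
have the same finite dimensions. By \eqref{rank} the differentials of the first
have rank at least that of the second, which gives the inequality.
\end{proof}

\pp\label{transfer}
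We now pass to local cohomology.

\begin{Proposition}
Let $M$ be a filtered module such that every $\Ext^i_R(\kk,\gr M)$ is finite
dimensional. Then every $\Ext^i_A(\kk,M)$ is finite dimensional, and
$H^i_\n(\gr M)=0$ implies $H^i_\m(M)=0$.
\end{Proposition}
\begin{proof}
The first assertion is Lemma \ref{ext} for $N=\kk$. For the second, fix $i$ and
$\xi$. The module $R_{\geq p}/R_{\geq p+1}$ is a sum of copies of $\kk$ in
degrees of coordinate sum $p$. The hypothesis thus gives
$\Ext^j_R(R_{\geq p}/R_{\geq p+1},\gr M)_\xi=0$ for $j=i-1,i$ and large $p$. By
the long exact sequence, the direct system $\Ext^i_R(R/R_{\geq p},\gr M)_\xi$
is eventually constant, so it is eventually zero if $H^i_\n(\gr M)=0$. Since
$\gr(A/A_{\geq p})=R/R_{\geq p}$, Lemma \ref{ext} shows that
$\Ext^i_A(A/A_{\geq p},M)_\xi$ is eventually zero as well.
\end{proof}

\begin{Remark}
The filtrations of \cite{RZ} are the case $\Gamma=\ZZ^r\times\ZZ$. The transfer
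of the AS-Gorenstein and AS-regular properties proved there, which we do not
need, also follows from this count. Lemma \ref{ext} bounds the injective and
global dimensions of $A$ by those of $R$. If $\Ext^j_R(\kk,R)$ vanishes for all
$j$ but one, then for $N=\kk$ and $M=A$ every differential is adjacent to a
term where the associated graded complex is exact. This forces equality in
\eqref{rank}, and hence in the lemma.
\end{Remark}

\section{Toric degeneration of subalgebras of quantum polynomial rings}
\label{s:toric}

\subsection*{Leading terms}

\pp\label{setup}
Keep $\Gamma=\ZZ^m$ and $\deg$ as above, and assume
$\deg(\NN^m)\subset\NN^r$. Fix $q\in\kk^\times$ and a bilinear form
$\beta\colon\Gamma\times\Gamma\to\ZZ$. For a submonoid $S\subset\NN^m$, the
twisted semigroup algebra $\kk_\beta[S]$ has basis $\{x^s\mid s\in S\}$ and
product
\[
  x^sx^t=q^{\beta(s,t)}x^{s+t}.
\]
It is $\NN^r$-graded, with $x^s$ in degree $\deg s$. We call
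$T=\kk_\beta[\NN^m]$ a \emph{quantum polynomial ring}.

For $0\neq f\in T$ let $\nu(f)$ be the lexicographically largest exponent
occurring in $f$. Then $\nu(fg)=\nu(f)+\nu(g)$, so $T$ is a domain. If
$\nu(f)=\nu(g)$, then for a suitable scalar $c$ the element $f-cg$ is zero or
has smaller leading exponent. As $\NN^m$ is well ordered, a subspace of $T$ is
spanned by any subset that realizes all of its leading exponents.

For the rest of the section $A\subset T$ is a graded subalgebra with $A_0=\kk$.
We assume that the monoid
\[
  S=\nu(A\setminus\{0\})
\]
is finitely generated, so that it is a positive affine semigroup. Let $\ZZ S$
be the group it generates and $d$ the rank of this group. Recall that $S$ is
\emph{normal} if $s\in\ZZ S$ and $ks\in S$ for some $k\geq1$ imply $s\in S$.
Equivalently, $S=\ZZ S\cap\RR_{\geq0}S$ \cite[Section 6.1]{BH}.

\pp\label{degeneration}
Following \cite{RZ}, we say that $A$ \emph{degenerates to a quantum affine
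toric variety with semigroup $S$} if the following holds. There is an
exhaustive algebra filtration $\kk=F_0A\subset F_1A\subset\cdots$ by finite
dimensional graded subspaces, whose associated graded algebra is a twisted
semigroup algebra of $S$ in which each $x^s$ with $s\neq0$ is homogeneous of
nonzero degree. The weight used below to produce such a filtration is the usual
one; compare \cite{CHV} and \cite[Lemma 3.2]{C}.

\begin{Proposition}
The algebra $A$ is a noetherian domain, and it degenerates to the quantum
affine toric variety $\kk_\beta[S]$.
\end{Proposition}
\begin{proof}
The leading exponents of a left or right ideal form an ideal of $S$, and nested
ideals with the same leading exponents are equal. Ideals of $S$ satisfy the
ascending chain condition by Dickson's lemma, so $A$ is noetherian.

Choose $g_1,\dots,g_k\in A$ whose leading exponents generate $S$. Take an
integer $N\geq 2$ larger than all coordinates of all exponents occurring in
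them, and give $x^s$ the weight $\phi(s)=\sum_js_jN^{m-j}$. On exponents with
coordinates below $N$, the weight increases strictly with the lexicographic
order. So the part of highest weight of each $g_j$ is its leading term, and the
same is then true of any product of the $g_j$.

For each $s\in S$ choose such a product $f_s$ with $\nu(f_s)=s$. The $f_s$ span
$A$ by \ref{setup}, so the parts of highest weight of the elements of $A$ span
$\kk_\beta[S]$. Let $F_pA$ consist of the elements of $A$ all of whose
monomials have weight at most $p$. These subspaces are graded and finite
dimensional, and $F_0A=\kk$. Taking parts of highest weight identifies the
associated graded algebra with $\kk_\beta[S]$, where $x^s$ has degree
$(\deg s,\phi(s))$.
\end{proof}

\subsection*{Regularity properties}

\pp\label{homological}
For homological questions we keep the full $\Gamma$-valued filtration. Its
advantage is that $\Gamma$-graded modules do not see the twist; this is an
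instance of Zhang's twisting equivalence \cite{Z}, also exploited in
\cite{RZ2}.

\begin{Proposition}
The algebra $A$ has property $\chi$ and local dimension at most $d$. If $S$ is
normal then $A$ is AS-Cohen-Macaulay.
\end{Proposition}
\begin{proof}
On homogeneous elements $\nu$ filters $A$ as in \ref{filtered}, and leading
terms identify $\gr A$ with $R=\kk_\beta[S]$. This algebra is noetherian, by
Proposition \ref{degeneration} applied to $R$ itself.

Let $C=\kk[S]$ be the commutative semigroup algebra, with basis $\{y^s\}$. A
$\Gamma$-graded $R$-module $L$ becomes a $\Gamma$-graded $C$-module $L^\flat$
through
\[
  y^s\cdot u=q^{-\beta(s,\gamma)}x^su\qquad(u\in L_\gamma).
\]
This is an isomorphism between the categories of $\Gamma$-graded modules. It
sends $R$ to $C$ and $R/R_{\geq p}$ to $C/C_{\geq p}$. It also commutes with
the shift $L[\delta]_\gamma=L_{\gamma+\delta}$, since multiplying $L_\gamma$ by
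$q^{-\beta(\gamma,\delta)}$ gives an isomorphism
$L[\delta]^\flat\to L^\flat[\delta]$. Therefore
\[
  \Ext^i_R(R/R_{\geq p},L)\cong\Ext^i_C(C/C_{\geq p},L^\flat),
\]
compatibly with the maps of the direct systems.

The ring $C$ is commutative and noetherian, of Krull dimension $d$. So if $L$
is finitely generated, then $\Ext^i_R(\kk,L)$ is finite dimensional for all
$i$, and $H^i_\n(L)=0$ for $i>d$ by Grothendieck's vanishing theorem. If $S$ is
normal, then $C$ is Cohen-Macaulay by Hochster's theorem
\cite[Theorem 6.3.5]{BH}, and so $H^i_\n(R)=0$ for $i\neq d$. Proposition
\ref{transfer} carries these three statements over to $A$. They also hold for
the opposite algebra, which lies in the quantum polynomial ring of the
transposed form and has the same semigroup.
\end{proof}

\pp\label{maximal}
A noetherian domain $A$ with skew-field of fractions $Q$ is a maximal order if
and only if, for each nonzero ideal $L$, every $f\in Q$ with $fL\subset L$ or
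$Lf\subset L$ lies in $A$ \cite[Proposition 5.1.4]{MR}.

\begin{Proposition}
If $S$ is normal then $A$ is a maximal order in $Q$.
\end{Proposition}
\begin{proof}
The multiplicative map $\nu$ extends to a homomorphism $Q^\times\to\ZZ S$.
Suppose $f\neq0$ and $fL\subset L$, and take $0\neq g\in L$. Then $f^kg\in A$,
so $k\nu(f)+\nu(g)\in S$ for all $k\geq1$. Dividing by $k$ and letting $k$ grow
shows that $\nu(f)$ lies in the closed cone $\RR_{\geq0}S$. By normality,
$\nu(f)\in S$.

Choose $a\in A$ with $\nu(a)=\nu(f)$, and write $f=gh^{-1}$ with new elements
$g,h\in A$. Since $\nu(g)=\nu(ah)$, we can rescale $a$ so that $g$ and $ah$
have the same leading term. Then $f-a=(g-ah)h^{-1}$ is zero or has smaller
value than $f$, and it again maps $L$ into $L$. As $S$ is well ordered,
induction gives $f\in A$. The case $Lf\subset L$ is symmetric.
\end{proof}

\section{Toric degeneration of quantum Schubert varieties}
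\label{s:schubert}

\subsection*{An embedding into a quantum polynomial ring}

\pp\label{quantum}
Let $\g$ be a complex semisimple Lie algebra with simple roots
$\alpha_1,\dots,\alpha_n$ and Weyl group $W$. Normalize the invariant form so
that short roots have square length $2$, and put $d_i=(\alpha_i,\alpha_i)/2$
and $\langle\lambda,\alpha_i\rangle=(\lambda,\alpha_i)/d_i$. We identify the
dominant weights with $\NN^n$ by means of the fundamental weights.

Let $q\in\kk^\times$ not be a root of unity, and let $U=U_q(\g)$ be as in
\cite[Chapter 4]{Jan}, with generators $E_i,F_i,K_i^{\pm1}$. The element $K_i$
acts on vectors of weight $\mu$ by $q^{(\alpha_i,\mu)}$, and the divided powers
satisfy
\begin{equation}\label{coproduct}
  \Delta(F_i^{(e)})=\sum_{a+c=e}q^{d_iac}\,F_i^{(a)}\otimes F_i^{(c)}K_i^{-a}.
\end{equation}
Let $V(\lambda)$ be the simple module of dominant highest weight $\lambda$,
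with highest weight vector $v_\lambda$. Because $q$ is not a root of unity,
finite dimensional modules of type $\mathbf 1$ are semisimple over any field
(\cite{APW}; see also \cite[Section 1]{AST}). Thus $V(\lambda)$ coincides with
the Weyl module, and its character is given by Weyl's formula.

Let $I$ be a set of fundamental weights, and let $\J$ be the monoid generated
by the remaining ones. The quantum flag variety $\OO_q[G/P_I]$ is the algebra
of matrix coefficients $u\mapsto f(uv_\lambda)$ with $\lambda\in\J$. In other
words it is $\bigoplus_{\lambda\in\J}V(\lambda)^*$, with product
\[
  (fg)(uv_{\lambda+\mu})=(f\otimes g)\bigl(\Delta(u)(v_\lambda\otimes v_\mu)\bigr)
  \qquad(f\in V(\lambda)^*,\ g\in V(\mu)^*,\ u\in U).
\]
For $w\in W$, the Demazure module $V(\lambda)_w$ is the $U^+$-submodule
generated by the one-dimensional weight space of weight $w\lambda$. The
\emph{quantum Schubert variety} $\OO_q[G/P_I]_w$ is the quotient of
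$\OO_q[G/P_I]$ by $\bigoplus_{\lambda\in\J}V(\lambda)_w^\perp$.

\pp\label{demazure}
Fix a reduced decomposition $w=s_{i_1}\cdots s_{i_\ell}$. For $a\in\NN^\ell$
write $F^{(a)}=F_{i_1}^{(a_1)}\cdots F_{i_\ell}^{(a_\ell)}$. We recall the
proof of a well known fact, to make clear that it holds over $\kk$.

\begin{Lemma}
The vectors $F^{(a)}v_\lambda$ with $a\in\NN^\ell$ span $V(\lambda)_w$.
\end{Lemma}
\begin{proof}
The case $\ell=0$ is clear. Otherwise put $i=i_1$ and $w'=s_iw$, and let $u,u'$
be nonzero vectors of weights $w\lambda,w'\lambda$. The root
$w'^{-1}\alpha_i$ is positive, so neither $w'\lambda+\alpha_i$ nor
$w\lambda-\alpha_i$ is a weight. Hence $u'$ and $u$ are highest and lowest
weight vectors of the same simple module over the $i$-th copy of
$U_q(\mathfrak{sl}_2)$.

Each commutator $[E_j,F_i]$ acts by scalars on weight spaces. It follows that
$U^+u$ is stable under $F_i$, since $F_iu=0$, and that $\kk[F_i]U^+u'$ is
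stable under $U^+$. The first space contains $u'$ and the second contains $u$,
so they are equal. The lemma follows by induction on $\ell$.
\end{proof}

\pp\label{feigin}
Let $\Gamma=\ZZ^\ell\times\ZZ^n$ and $\deg(a,\lambda)=\lambda$. Let $T$ be the
quantum polynomial ring of the integral bilinear form
\[
  \beta\bigl((a,\lambda),(c,\mu)\bigr)
  =\sum_{k=1}^\ell a_k\Bigl(d_{i_k}c_k
   -\bigl(\alpha_{i_k},\,\mu-\textstyle\sum_{j>k}c_j\alpha_{i_j}\bigr)\Bigr).
\]
Define a linear map $\Psi\colon\OO_q[G/P_I]\to T$ by the finite sums
\[
  \Psi(f)=\sum_{a\in\NN^\ell}f(F^{(a)}v_\lambda)\,x^{(a,\lambda)}
  \qquad(f\in V(\lambda)^*).
\]

\begin{Proposition}
The map $\Psi$ is a morphism of graded algebras, and it identifies
$\OO_q[G/P_I]_w$ with a graded subalgebra $A\subset T$ such that $A_0=\kk$.
\end{Proposition}
\begin{proof}
Apply \eqref{coproduct} to each factor of $F^{(e)}$, for $e\in\NN^\ell$. The
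operator $K_{i_k}^{-a_k}$ meets a vector of weight
$\mu-\sum_{j>k}c_j\alpha_{i_j}$, so
\[
  \Delta(F^{(e)})(v_\lambda\otimes v_\mu)
  =\sum_{a+c=e}q^{\beta((a,\lambda),(c,\mu))}\,
   F^{(a)}v_\lambda\otimes F^{(c)}v_\mu .
\]
Evaluating $f\otimes g$ on both sides gives $\Psi(fg)=\Psi(f)\Psi(g)$. By Lemma
\ref{demazure}, the kernel of $\Psi$ in degree $\lambda$ is
$V(\lambda)_w^\perp$.
\end{proof}

\subsection*{The semigroup of leading exponents}

\pp\label{global}
Let $\A=\ZZ[z,z^{-1}]$. Let $U^-_\A$ be the $\A$-algebra generated by the
divided powers $F_i^{(e)}$ in the quantum group over $\QQ(z)$, and put
$V_\A(\lambda)=U_\A^-v_\lambda$. Specializing $z$ to $q$ turns $V_\A(\lambda)$
into the Weyl module, that is, into $V(\lambda)$.

Let $\B(\infty)$ be the crystal of $U^-$, with highest element $\one$, weight
function $\wt$ and Kashiwara operators $\tE_i,\tF_i$. Recall that
$\tE_i\tF_ib=b$, that $\tF_i\tE_ib=b$ if $\tE_ib\neq0$, and that
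$\eps_i(b)=\max\{e\mid\tE_i^eb\neq0\}$. The global basis
$\{G(b)\mid b\in\B(\infty)\}$ is an $\A$-basis of $U^-_\A$ with $G(\one)=1$. We
use the following results of Kashiwara. For (a) and (b) see
\cite[Theorems 5--7]{K1} or \cite[Chapters 10 and 11]{Jan}, and compare
\cite[Theorem 14.3.2]{Lu}. For (c) see \cite[Propositions 3.2.3 and 3.2.5]{K2}.
Item (d) is \cite[Theorem 2.2.1]{K2} with the tensor product rule written out.

\begin{enumerate}[label=(\alph*)]
\item Put $\B(\lambda)=\{b\mid G(b)v_\lambda\neq0\}$. The vectors
$G(b)v_\lambda$ with $b\in\B(\lambda)$ form an $\A$-basis of $V_\A(\lambda)$.
If $\eps_i(b)=0$, then $\tF_i^eb\in\B(\lambda)$ if and only if
$b\in\B(\lambda)$ and $e\leq\langle\lambda+\wt b,\alpha_i\rangle$.

\item The $G(b)$ with $\eps_i(b)\geq e$ span $\sum_{k\geq e}F_i^{(k)}U^-_\A$.
If $\eps_i(b)=0$, then $F_i^{(e)}G(b)\equiv G(\tF_i^eb)$ modulo
$\sum_{k>e}F_i^{(k)}U^-_\A$.

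\item The set
$\B_w=\{\tF_{i_1}^{a_1}\cdots\tF_{i_\ell}^{a_\ell}\one\mid a\in\NN^\ell\}$
depends only on $w$, and $\tE_i\B_w\subset\B_w\cup\{0\}$ for all $i$. Over
$\QQ(z)$, the Demazure module of $w$ is spanned by the $G(b)v_\lambda$ with
$b\in\B_w$.

\item For each $i$ there is an injection $\B(\infty)\to\B(\infty)\times\NN$
with $\one\mapsto(\one,0)$ and the following properties. Suppose
$b\mapsto(b',p)$. If $j\neq i$, then $\tF_jb\mapsto(\tF_jb',p)$ and
$\eps_j(b)=\eps_j(b')$. Setting
$\varphi_i(b')=\eps_i(b')+\langle\wt b',\alpha_i\rangle$, we have
\[
  \tF_ib\mapsto
  \begin{cases}(\tF_ib',p)&\text{if }\varphi_i(b')>p,\\
               (b',p+1)&\text{otherwise,}\end{cases}
  \qquad
  \eps_i(b)=\max\bigl(\eps_i(b'),\,p-\langle\wt b',\alpha_i\rangle\bigr).
\]
\end{enumerate}

\pp\label{leading}
The \emph{string} $\sigma(b)=(a_1,\dots,a_\ell)$ of $b\in\B_w$ is defined by
\[
  b_0=b,\qquad a_k=\eps_{i_k}(b_{k-1}),\qquad b_k=\tE_{i_k}^{a_k}b_{k-1}.
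\]
By (c), $b$ lies on the same $i_1$-string as an element of $\B_{s_{i_1}w}$, and
so does the top $b_1$ of that string belong to $\B_{s_{i_1}w}$. Repeating this
gives $b_\ell=\one$. In particular
$b=\tF_{i_1}^{a_1}\cdots\tF_{i_\ell}^{a_\ell}\one$, so $\sigma$ is injective.
Put
\[
  S=\{(\sigma(b),\lambda)\mid\lambda\in\J,\ b\in\B_w\cap\B(\lambda)\}
  \subset\NN^\ell\times\NN^n .
\]
In \cite{RZ} the decomposition $\tilde w$ of $w$ is extended to a reduced
decomposition $\tilde w_0$ of the longest element, and strings are taken along
$\tilde w_0$. Since $b_\ell=\one$, this only appends zeros to $\sigma(b)$. So
$S$ is the set denoted there by $\tilde S^I_{\tilde w_0,\tilde w}$.

\begin{Proposition}
The set of leading exponents of $A$ is $S$. In particular $S$ is a monoid.
\end{Proposition}
\begin{proof}
Let $\delta_b(u)\in\A$ be the coefficient of $G(b)$ in $u\in U^-_\A$. If
$e=\eps_i(b)$, then
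\begin{equation}\label{strip}
  \delta_b(F_i^{(k)}u)=0\quad\text{for }k>e,
  \qquad
  \delta_b(F_i^{(e)}u)=\delta_{\tE_i^eb}(u).
\end{equation}
The first formula is immediate from (b). It suffices to check the second for
$u=G(b')$. If $\eps_i(b')>0$, then $u\in\sum_{k\geq1}F_i^{(k)}U_\A^-$ and both
sides vanish. If $\eps_i(b')=0$, then by (b) both sides are $1$ when
$b=\tF_i^eb'$ and $0$ otherwise.

By (a), the vectors $G(b)v_\lambda$ with $b\in\B(\lambda)$ specialize to a
basis of $V(\lambda)$. Let $\{b^*_\lambda\}$ be the dual basis. The coefficient
of $x^{(c,\lambda)}$ in $\Psi(b_\lambda^*)$ is then the value of
$\delta_b(F^{(c)})$ at $z=q$. If $b\notin\B_w$, all these coefficients vanish,
by (c) and Lemma \ref{demazure} over $\QQ(z)$.

Now let $b\in\B_w$ and $a=\sigma(b)$. If $c$ agrees with $a$ before position
$k$, then \eqref{strip} gives
\[
  \delta_b(F^{(c)})
  =\delta_{b_{k-1}}\bigl(F_{i_k}^{(c_k)}\cdots F_{i_\ell}^{(c_\ell)}\bigr),
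\]
which is zero if $c_k>a_k$. In the same way
$\delta_b(F^{(a)})=\delta_{\one}(1)=1$. So the leading term of
$\Psi(b_\lambda^*)$ is $x^{(\sigma(b),\lambda)}$. These elements span $A$ and
their leading exponents are distinct, which proves the proposition.
\end{proof}

\pp\label{normal}
It remains to see that $S$ is finitely generated and normal. This is a result
of Littelmann \cite{Lit} and of Berenstein and Zelevinsky \cite{BZ2}, but it
has a short proof now that $S$ is known to be closed under addition. Call a
function \emph{piecewise linear} if it is built from linear forms with integer
coefficients by sums, differences and maxima. Such functions are stable under
composition.

\begin{Lemma}
For any indices $j,j_1,\dots,j_h$, the function
$a\mapsto\eps_j(\tF_{j_1}^{a_1}\cdots\tF_{j_h}^{a_h}\one)$ on $\NN^h$ is
piecewise linear.
\end{Lemma}
\begin{proof}
We use induction on $h$; for $h=0$ the function is zero. Apply (d) with
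$i=j_h$, so that $\tF_i^{a_h}\one\mapsto(\one,a_h)$. Since $\tF_i$ lowers
$\varphi_i$ by one, $b\mapsto(b',p)$ implies
\[
  \tF_i^eb\mapsto(\tF_i^cb',\,p+e-c),\qquad
  c=\min\bigl(e,\max(0,\varphi_i(b')-p)\bigr).
\]
Apply the remaining factors one at a time, from right to left. At each step the
first component is obtained from $\one$ by a word with fewer than $h$ factors,
so by induction its value under $\varphi_i$ is piecewise linear in the
exponents of that word. Therefore
\[
  \tF_{j_1}^{a_1}\cdots\tF_{j_h}^{a_h}\one\mapsto
  \bigl(\tF_{j_1}^{c_1}\cdots\tF_{j_{h-1}}^{c_{h-1}}\one,\ p\bigr),
\]
where $c_1,\dots,c_{h-1},p$ are piecewise linear functions of $a$. The formulas
for $\eps_j$ in (d) and the induction hypothesis finish the proof.
\end{proof}

\begin{Proposition}
The monoid $S$ is finitely generated and normal.
\end{Proposition}
\begin{proof}
By the definition of $\sigma$ and by (a), a point
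$(a,\lambda)\in\NN^\ell\times\J$ lies in $S$ if and only if, for
$1\leq k\leq\ell$,
\[
  \eps_{i_k}\bigl(\tF_{i_{k+1}}^{a_{k+1}}\cdots\tF_{i_\ell}^{a_\ell}\one\bigr)=0
  \qquad\text{and}\qquad
  a_k\leq\Bigl\langle\lambda-\sum_{j>k}a_j\alpha_{i_j},\,\alpha_{i_k}\Bigr\rangle .
\]
By the lemma these conditions are piecewise linear. Hence $S$ is the set of
lattice points in a finite union of rational polyhedral cones. In particular,
a lattice point with a positive multiple in $S$ lies in $S$. By Gordan's lemma
the lattice points of each cone form a finitely generated monoid. The union of
these finitely many generating sets generates $S$, because $S$ is a monoid.
\end{proof}

\subsection*{The degeneration theorem}

\pp\label{main}
We can now state and prove the result of \cite{RZ}.

\begin{Theorem}
Let $\kk$ be any field and let $q\in\kk^\times$ not be a root of unity. Let $I$
be a set of fundamental weights, let $w\in W$, and let $\tilde w_0$ be a
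reduced decomposition of the longest element of $W$ that begins with a reduced
decomposition $\tilde w$ of $w$.

Then $\OO_q[G/P_I]_w$ degenerates to a quantum affine toric variety whose
semigroup is the normal affine semigroup $\tilde S^I_{\tilde w_0,\tilde w}$.
Moreover, $\OO_q[G/P_I]_w$ is a noetherian domain with property $\chi$ and
finite local dimension, it is AS-Cohen-Macaulay, and it is a maximal order in
its skew-field of fractions.
\end{Theorem}
\begin{proof}
By Proposition \ref{feigin}, $\OO_q[G/P_I]_w$ is a connected graded subalgebra
of a quantum polynomial ring. Its leading exponents form the semigroup
$S\cong\tilde S^I_{\tilde w_0,\tilde w}$ by Proposition \ref{leading}, and this
semigroup is finitely generated and normal by Proposition \ref{normal}. The
assertions now follow from Propositions \ref{degeneration}, \ref{homological}
and \ref{maximal}.
\end{proof}

\end{document}
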